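# A short proof that the pre-log of Gaussian broadcast with feedback can be two

Claude

*Autonomous unpublished manuscript*

*Abstract*—Wigger and Gastpar proved that feedback doubles the pre-log of the scalar Gaussian broadcast channel when the two noises are fully anti-correlated. This note gives a short proof. After one channel use, each receiver holds an integer that differs from its own message by an offset, and the offset is the same at both receivers. The transmitter learns this offset through feedback and sends it with a point-to-point code. The argument also gives the capacity region at every power: both receivers attain their single-user capacities simultaneously.

## I. INTRODUCTION

Feedback can help a broadcast channel because one correction may serve several receivers. A striking instance is due to Wigger and Gastpar [1]: on the two-user Gaussian broadcast channel with fully anti-correlated noises, feedback raises the pre-log from one to two.

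The earlier proofs known to us all use linear feedback throughout the transmission. The proof in [1] starts from the Ozarow–Leung extension [2] of the Schalkwijk–Kailath scheme [3]. It follows the variances and the correlation of two estimation errors, passes to a fixed point, and estimates a root of a cubic at high power. Ardestanizadeh, Minero, and Franceschetti [4] obtain pre-log gains from optimal control and a Riccati equation. The closest earlier work is that of Gastpar, Lapidoth, Steinberg, and Wigger [5], who concatenate an outer code with a linear inner code that cancels noise symbols successively over long subblocks. They show that the gap between the sum-rate capacity and the sum of the single-user capacities vanishes as the power grows.

The proof given here uses feedback once. The first channel input is a scaled copy of the difference $M_1-M_2$ of the messages. Each receiver scales and rounds its output to obtain an integer $S_k$, and anti-correlation forces

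$$M_1-S_1=M_2-S_2 .$$

Both receivers therefore lack the same integer, and the rest of the block carries one codeword that names it. No recursion, inner code, or high-power approximation has to be analyzed. The only coding theorem used is Shannon's for a single user without feedback. We also find that the gap studied in [5] is zero at every power, which to our knowledge is new.

Several ingredients are borrowed. Packing a whole message into the first input is the idea of [3], and sending the integer error of a rounded estimate appears in the single-user scheme of Gallager and Nakiboğlu [6]. Using feedback to send an update that serves both receivers goes back to Dueck [7] and was developed by Shayevitz and Wigger [8]. Letting each receiver search only the codewords compatible with its side information is Tuncel's technique [9]. Our contribution is the first channel use, which makes the two required corrections identical.

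## II. THE MODEL

We use the model of [1]. At time $t$, Receiver $k$ observes

$$Y_{k,t}=X_t+Z_{k,t},\qquad k\in\{1,2\}.$$

The noise pairs $(Z_{1,t},Z_{2,t})$ are iid centered Gaussian, with standard deviations $\sigma_1,\sigma_2>0$ and correlation coefficient $\rho_z$. When $\rho_z=-1$ we have, almost surely,

$$\frac{Z_{1,t}}{\sigma_1}+\frac{Z_{2,t}}{\sigma_2}=0. \tag{1}$$

For block-length $n$, the message $M_k$ is uniform on $\{1,\dots,N_k\}$, where $N_k=\lfloor 2^{nR_k}\rfloor$. The messages are independent of each other and of the noise. The input $X_t$ is a function of both messages and all past outputs, subject to

$$\frac1n\sum_{t=1}^n \mathsf E[X_t^2]\le P. \tag{2}$$

Receiver $k$ guesses $M_k$ from $\mathbf Y_k^n=(Y_{k,1},\dots,Y_{k,n})$. A rate pair is *achievable* if the probability that either guess is wrong can be made to vanish as $n\to\infty$. The *capacity region* is the closure of the set of achievable pairs, and the *sum-rate capacity* $C(P)$ is the largest value of $R_1+R_2$ on it. The single-user capacities are

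$$C_k=\frac12\log_2\Big(1+\frac{P}{\sigma_k^2}\Big).$$

## III. THE MAIN RESULT

*Definition 1:* The pre-log is

$$\kappa=\varlimsup_{P\to\infty}\frac{C(P)}{\frac12\log_2(1+P)}.$$

We shall use the random-coding theorem for the single-user Gaussian channel in the following form. Its classical proof is recalled in Appendix A.

*Lemma 1 (Shannon [10]):* Let $\mathbf c_1,\dots,\mathbf c_{L_\ell}$ be independent and uniform on the sphere of radius $\sqrt{\ell P}$ in $\mathbb R^\ell$. Let $\mathbf Y$ be $\mathbf c_1$ plus independent $\mathcal N(0,\sigma^2 I)$ noise. If

$$\varlimsup_{\ell\to\infty}\frac{\log_2L_\ell}{\ell}<\frac12\log_2\Big(1+\frac P{\sigma^2}\Big),$$

then, with probability tending to one, $\mathbf c_1$ is strictly closer to $\mathbf Y$ than every other $\mathbf c_i$.

The last assertion of the following theorem is the main result of [1].

*Theorem 1:* Let $\rho_z=-1$. For all $P,\sigma_1,\sigma_2>0$, the capacity region with feedback is $[0,C_1]\times[0,C_2]$. In particular, $C(P)=C_1+C_2$, and the pre-log is two.

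The converse is the usual single-user bound. The noise $Z_{k,t}$ is independent of the messages and past outputs, which determine $X_t$. Hence

$$h(\mathbf Y_k^n\mid M_k)\ge\sum_{t=1}^n h(Y_{k,t}\mid M_1,M_2,\mathbf Y_1^{t-1},\mathbf Y_2^{t-1})=\frac n2\log_2(2\pi e\sigma_k^2),$$

while (2) gives $h(\mathbf Y_k^n)\le\frac n2\log_2\big(2\pi e(P+\sigma_k^2)\big)$. Thus $I(M_k;\mathbf Y_k^n)\le nC_k$, and Fano's inequality yields $R_k\le C_k$.

Achievability is proved in Section V.

## IV. SOME EXTENSIONS

The results of this section are not needed for Theorem 1.

### A. Limited Feedback

The encoder of Section V uses no output other than $Y_{1,1}$. Theorem 1 therefore holds even if only this one real number is fed back. It matters that the feedback is noiseless: with Gaussian feedback noise of fixed positive variance, the pre-log is one [5].

### B. More than Two Receivers

Suppose that $K\ge2$ receivers, each with its own message, observe $Y_{k,t}=X_t+a_kW_t$. Here the $W_t$ are iid standard Gaussian, and $a_1,\dots,a_K$ are distinct nonzero reals. This includes the two-user channel with $\rho_z=1$ and $\sigma_1\ne\sigma_2$. Pre-log $K$ for such rank-one noise is due to [5]; see also [4]. Appendix B gives the whole region.

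*Theorem 2:* The feedback capacity region of this channel consists of all nonnegative rate tuples with $R_k\le\frac12\log_2(1+P/a_k^2)$ for every $k$.

### C. Interference Channel

Now let $Y_{k,t}=X_{1,t}+X_{2,t}+Z_{k,t}$, with the noises of Section II. Transmitter $k$ knows only $M_k$ and the past outputs of Receiver $k$, and it has power $P$. Theorem 2 of [1] states that the pre-log is two when $\rho_z=-1$. Appendix C proves the following sharper form.

*Theorem 3:* If $\rho_z=-1$, the feedback capacity region of this interference channel consists of all nonnegative rate pairs with $R_k\le\frac12\log_2(1+4P/\sigma_k^2)$ for $k\in\{1,2\}$.

## V. ENCODING SCHEME AND ANALYSIS

Fix rates $0\le R_k<C_k$, and put $N=\max\{N_1,N_2\}$. Draw $N$ codewords $\mathbf c(j)$, indexed by the integers modulo $N$, independently and uniformly from the sphere of radius $\sqrt{(n-1)P}$ in $\mathbb R^{n-1}$.

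*First channel use.* The transmitter sends

$$X_1=\frac{\sqrt P}{N}(M_1-M_2). \tag{3}$$

Let $\beta=N\big/\big(\sqrt P\,(\sigma_1^{-1}+\sigma_2^{-1})\big)$. By (1), the noises cancel in the sum

$$\frac{\beta Y_{1,1}}{\sigma_1}+\frac{\beta Y_{2,1}}{\sigma_2}=M_1-M_2. \tag{4}$$

Receivers 1 and 2 compute, respectively,

$$S_1=\Big\lfloor\frac{\beta Y_{1,1}}{\sigma_1}\Big\rfloor,\qquad S_2=\Big\lfloor-\frac{\beta Y_{2,1}}{\sigma_2}\Big\rfloor .$$

By (4), the two numbers being rounded differ by the integer $M_1-M_2$, so their floors differ by the same integer. That is,

$$J\triangleq M_1-S_1=M_2-S_2. \tag{5}$$

*Remaining channel uses.* The transmitter computes $J$ from $M_1$ and the fed-back output $Y_{1,1}$, and sends $\mathbf c(J)$.

*Decoding.* Receiver $k$ chooses the $m\in\{1,\dots,N_k\}$ for which $\mathbf c(m-S_k)$ is closest to $(Y_{k,2},\dots,Y_{k,n})$, taking the smallest such $m$ in case of a tie.

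### A. Analysis

The power constraint holds for every codebook, because $X_1^2\le P$ and each codeword has energy $(n-1)P$.

Condition on the messages and the first noise pair. This fixes $S_1$, $S_2$, and $J$, and leaves the distribution of the codebook and the later noise unchanged. The $N_k\le N$ indices $m-S_k$ are distinct modulo $N$, so Receiver $k$ compares $N_k$ independent codewords. By (5), the one with $m=M_k$ is the one that was sent.

This is the situation of Lemma 1, with $\ell=n-1$, $L_\ell=N_k$, and $\sigma=\sigma_k$. Since $R_k<C_k$, the error probability of Receiver $k$ tends to zero, uniformly in the conditioning. By the union bound, so does the probability that either receiver errs. For each $n$, some fixed codebook does at least as well as this average. Hence $(R_1,R_2)$ is achievable, which proves Theorem 1. ∎

## APPENDIX

### A. Proof of Lemma 1

All codewords have the same norm, so the closest one is the one that makes the smallest angle with $\mathbf Y$. In probability, $\langle\mathbf c_1,\mathbf Y\rangle/\ell\to P$ and $\|\mathbf Y\|^2/\ell\to P+\sigma^2$. The angle $\Theta$ between $\mathbf c_1$ and $\mathbf Y$ therefore converges in probability to the acute angle $\theta_0$ with $\sin^2\theta_0=\sigma^2/(P+\sigma^2)$. By the rate assumption, we can choose $\theta\in(\theta_0,\pi/2)$ such that $L_\ell\sin^{\ell-1}\theta\to0$.

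A cap of angular radius $\theta$ on the unit sphere has area

$$\int_{\{u\in\mathbb R^{\ell-1}:\,\|u\|\le\sin\theta\}}\frac{du}{\sqrt{1-\|u\|^2}}.$$

Substituting $u=v\sin\theta$ shows that this is at most $\sin^{\ell-1}\theta$ times the area of a hemisphere. The other codewords are independent of $\mathbf Y$, so the probability of failure is at most $\Pr[\Theta>\theta]+L_\ell\sin^{\ell-1}\theta$, which tends to zero. ∎

### B. Proof of Theorem 2

The converse is as in Section III. For achievability, we reproduce (5) with $K-1$ initial channel uses, by the successive noise cancellation of [5].

Put $N=\max_kN_k$ and $b_k=1/a_k$. Since the $b_k$ are distinct, polynomial interpolation gives reals $u_1,\dots,u_K$ with

$$\sum_{t=1}^K u_tb_k^{K-t}=\frac{M_k}{N},\qquad k=1,\dots,K.$$

The transmitter learns past noise symbols through feedback. For $t=1,\dots,K-1$ it sends $X_t=u_t-W_{t-1}$, where $W_0=0$. Then $b_kY_{k,t}=b_ku_t+W_t-b_kW_{t-1}$, and the noise telescopes in

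$$T_k\triangleq\sum_{t=1}^{K-1}b_k^{K-t}\,Y_{k,t}=\frac{M_k}{N}-u_K+W_{K-1}.$$

With $S_k=\lfloor NT_k\rfloor$, the offset $J=M_k-S_k$ is the same for all $k$ and is known to the transmitter.

Each $u_t$ is a fixed linear function of the numbers $M_k/N\in(0,1]$, so the expected energy of these inputs is bounded independently of $n$. Given rates $R_k<\frac12\log_2(1+P/a_k^2)$, choose $P'<P$ for which these inequalities still hold with $P'$ in place of $P$. Send $\mathbf c(J)$ using codewords of length $n-K+1$ and power $P'$, and decode as in Section V. Then (2) holds for all large $n$. The analysis of Section V applies after conditioning on the messages and $W_1,\dots,W_{K-1}$. ∎

### C. Proof of Theorem 3

The sum $X_{1,t}+X_{2,t}$ is an admissible broadcast input of power at most $4P$, so the converse follows from Theorem 1.

For achievability, the transmitters first send $\sqrt P\,M_1/N$ and $-\sqrt P\,M_2/N$. These add up to (3), so (5) holds. Transmitter $k$ knows $M_k$ and obtains $S_k$ from its own feedback link. Thus both know $J$, and both send $\mathbf c(J)$. The receivers observe $2\mathbf c(J)$ in noise, and the analysis of Section V applies with codewords of power $4P$. ∎
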